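\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}

\title{A Diophantine criterion for self-joinings of 3-IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which minimal 3-IETs have a Poulsen simplex of self-joinings at every order. The criterion is the divergence of explicit series, and it holds almost surely. When it holds, every ergodic action of a countable group occurs as the fiber of a dense set of ergodic self-joinings. We also give a Diophantine condition for 2-simplicity.
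\end{abstract}

\maketitle

\section{Introduction}

\begin{defin}
Let $(X,\lambda,T)$ be ergodic and $2\le d\le\infty$. A \emph{self-joining of order $d$} is a measure on $X^d$, invariant under $T\times T\times\cdots$, all of whose marginals are $\lambda$. These measures form a simplex $\cJ_d(T)$ whose extreme points are the ergodic ones. For $v\in\Z^d$, the \emph{off-diagonal} $\Delta_v$ is the law of $(T^{v_i}x)_i$.
\end{defin}

\begin{defin}
The simplex $\cJ_d(T)$ is \emph{Poulsen} if its extreme points are dense. The map $T$ is \emph{2-simple} if each ergodic $\sigma\in\cJ_2(T)$ is $\lambda\times\lambda$ or is carried by the graph of an automorphism.
\end{defin}

\begin{defin}
For irrational $\alpha$ and $0<\beta<1$, let $T=T_{\alpha,\beta}$ be the first return map of the rotation $Rx=x+\alpha$ of $\TT=\mathbb R/\Z$ to $K=[0,\beta)$. Let $\lambda$ be normalized Lebesgue measure on $K$.
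\end{defin}

Up to scaling, a minimal 3-IET with permutation $(3\,2\,1)$ and lengths $\ell_1,\ell_2,\ell_3$ is the map $T_{\alpha,\beta}$ with
\[
\alpha=\frac{\ell_2+\ell_3}{\ell_1+2\ell_2+\ell_3},\qquad
\beta=\frac{\ell_1+\ell_2+\ell_3}{\ell_1+2\ell_2+\ell_3};
\]
see \cite{KS}. These are smooth coordinates, with range $\max(\alpha,1-\alpha)<\beta<1$.

\begin{defin}
Let $a_k$ and $p_k/q_k$ be the partial quotients and convergents of $\alpha$, and let $\|\cdot\|$ be the distance to $\Z$. Put
\[
b_k=\|q_k\beta\|,\qquad u_k=a_{k+1}\|q_k\beta\|.
\]
We say that $T$ satisfies \emph{condition} (D) if
\[
\sum_{k\,:\,u_k\ge N}b_k=\infty\qquad\text{for every }N.
\]
\end{defin}

Chaika and Eskin \cite{CE} proved that for almost every 3-IET the simplex $\cJ_2(T)$ is Poulsen and $T$ is not 2-simple. We extend the first statement to all orders and replace ``almost every'' by a necessary and sufficient condition.

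\begin{theorem}\label{thm:main}
For every $T=T_{\alpha,\beta}$ the following are equivalent.
\begin{enumerate}
\item $T$ satisfies \textup{(D)}.
\item $\cJ_d(T)$ is Poulsen for every $2\le d\le\infty$.
\item $\cJ_3(T)$ is Poulsen.
\end{enumerate}
\end{theorem}

Under the same condition, simplicity fails for every type of fiber.

\begin{theorem}\label{thm:universal}
Assume \textup{(D)}. Let a countable group $\Gamma$ act ergodically on a standard probability space $(Z,\nu)$, preserving $\nu$. There is a dense set of ergodic $\sigma\in\cJ_2(T)$ for which $(K^2,\sigma,T\times T)$ is isomorphic, over the first coordinate, to a skew product
\[
T_\phi(x,z)=(Tx,\phi(x)z)\quad\text{on }(K\times Z,\lambda\times\nu),\qquad \phi:K\to\Gamma .
\]
If the action is weakly mixing, these extensions of $T$ can be taken relatively weakly mixing.
\end{theorem}

For example, each of the following classes of ergodic self-joinings is dense:
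\begin{itemize}
\item those that are $n$-to-one, for any given $n$;
\item the extensions of $T$ by any given compact metrizable group (let a countable dense subgroup act by translations);
\item the nontrivial relatively weakly mixing extensions of $T$, which are not distal.
\end{itemize}
In the other direction we have the following.

\begin{theorem}\label{thm:simple}
Assume $\sup_ku_k<\infty$. Then $\cJ_2(T)$ is not Poulsen, and every ergodic $\sigma\in\cJ_2(T)$ is either carried by the graph of an automorphism or invariant under $\id\times T^j$ for some $j\ne0$. In particular, if $T$ is totally ergodic then it is 2-simple.
\end{theorem}

\begin{cor}\label{cor:slices}\leavevmode
\begin{enumerate}
\item[(a)] For every $\beta$, condition \textup{(D)} holds for almost every $\alpha$.
\item[(b)] If $\alpha$ has unbounded partial quotients, \textup{(D)} holds for almost every $\beta$. Otherwise $\sup_k u_k<\infty$ for every $\beta$.
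\item[(c)] If $\beta\in\mathbb Q+\mathbb Q\alpha$, then either \textup{(D)} holds or $\sup_ku_k<\infty$.
\end{enumerate}
\end{cor}

Part (a) recovers the theorem of \cite{CE}. By (b), some totally ergodic 3-IET over $\alpha$ can fail to be 2-simple only if $\alpha$ is not badly approximable, and in that case almost every one fails. In case (c), which includes all rational $\beta$, condition (D) is equivalent to $\cJ_2(T)$ being Poulsen, and for totally ergodic $T$ to the failure of 2-simplicity. In general, however, the order 3 in Theorem~\ref{thm:main} cannot be lowered.

\begin{prop}\label{prop:example}
There is a 3-IET for which $\cJ_2(T)$ is Poulsen and $\cJ_3(T)$ is not.
\end{prop}

We do not obtain a complete criterion at order 2.

\begin{ques}
Suppose $(u_k)$ is unbounded and (D) fails. When is $T$ 2-simple, and when is $\cJ_2(T)$ Poulsen?
\end{ques}

Here is the picture behind (D). At scale $q_k$ the rotation consists of about $a_{k+1}$ nearly periodic strands. About $u_k$ of them, a proportion $b_k$, have a $T$-period that differs by one from that of the others. This lets a power of $T$ imitate two prescribed powers on two complementary sets, with an error comparable to $b_k/u_k$.

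Section~\ref{sec:hull} approximates self-joinings by averages of off-diagonals. Section~\ref{sec:switch} draws consequences from an abstract switching property, and Section~\ref{sec:D} derives that property from (D). Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}. Section~\ref{sec:nec} proves the necessity of (D), and Section~\ref{sec:rest} proves Corollary~\ref{cor:slices} and Proposition~\ref{prop:example}.

\medskip\noindent\textbf{Context of the results:}
Simplicity was introduced by Veech \cite{Ve}, who asked whether typical IETs have it. Ferenczi, Holton and Zamboni \cite{FHZ} showed that linearly recurrent 3-IETs have minimal self-joinings, and they constructed rigid simple ones. For a generic transformation, King \cite{Ki} proved that $\cJ_2$ is Poulsen and Ageev \cite{Ag} proved non-simplicity. Chaika and Kra \cite{CK} found non-distal, non-product ergodic self-joinings for an induced map of an odometer and for generic transformations.

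Several ideas below come from earlier work. The use of towers of heights $m$ and $m+1$ goes back to Katok and Stepin \cite{KS}. Iterating the resulting switch between two powers to build ergodic joinings is the main idea of \cite{CE}, and Section~\ref{sec:switch} develops it. Lemma~\ref{lem:cells} is a version of the approximation theorem of \cite{Ki,CE}. Obtaining extra invariance from a bounded lag between two orbits is the method of \cite{dJRS,Ra,dJR}, and it was applied to 3-IETs in \cite{FHZ,CE2}. The stopping time in Proposition~\ref{prop:lag} is modelled on \cite{JN}.

\section{Joinings of 3-IETs come from limits of averages of off-diagonals}\label{sec:hull}

Implied constants depend only on $T$ and on the order $d$, and $k$ is always large. Define $f_n:\TT\to\Z$, for $n\in\Z$, by $f_0=0$ and $f_{n+1}(x)=f_n(x)+\chi_K(x+n\alpha)$. Then
\begin{equation}\label{eq:time}
T^{f_n(x)}x=x+n\alpha\qquad\text{whenever }x,\ x+n\alpha\in K .
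\end{equation}
Return times to $K$ are bounded by some integer $L$.

Put $\theta_k=q_k\alpha-p_k$ and $\eps_k=b_k+1/a_{k+1}$. Write $q_k\beta=m_k+e_kb_k$ with $m_k\in\Z$ and $e_k=\pm1$. Let $B_k$ be the set of $x\in\TT$ for which $q_kx$ lies in the arc of length $b_k$ from $0$ to $e_kb_k$. When $k$ is fixed we drop the index, and we write $a=a_{k+1}$ and $Q=q_{k+1}$.

The map $R$ adds $\theta$ to $qx \bmod 1$. We recall that
\[
\frac1{a+2}<q|\theta|<\frac1a,\qquad 1-\frac1a<Q|\theta|<1,\qquad \|t\alpha\|\ge|\theta|\ \text{ for }0<|t|<Q .
\]
By the last inequality, for every positive integer $l$,
\begin{equation}\label{eq:near}
|f_n(z)-f_n(z')|\le4l\qquad\text{if }\|z-z'\|\le|\theta|\text{ and }|n|\le lQ .
\end{equation}
We also use the Denjoy--Koksma inequality: the sum of a function $F$ over $q_k$ consecutive points of an $R$-orbit differs from $q_k\int F$ by at most the total variation of $F$.

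\begin{lemma}\label{lem:count}
Let $j\in\Z$. If $qx$ is at distance more than $|j|/a$ from $0$ and from $q\beta$ in $\TT$, then $f_{jq}(x)=j(m+e\chi_B(x))$.
\end{lemma}

\begin{proof}
The set $x+\frac1q\Z$ has $m+e\chi_B(x)$ points in $K$. For $|t|\le|j|q$, the segment from $x+tp/q$ to $x+t\alpha$ has length at most $|j|/(aq)$, so it contains neither $0$ nor $\beta$.
\end{proof}

Suppose now that $\eps=\eps_k$ is small. Call $[i/q,(i+1)/q)$ the \emph{cell} $i$. The first return of $i\mapsto i+p \pmod q$ to $\{0,\dots,m-1\}$ is a cycle of length $m$. Label these cells by $\Z/m\Z$ along the cycle, and let $\psi_k(x)$ be the label of the cell containing $x\in K$. If $K$ meets cell $m$, put $\psi_k=0$ there.

If $\|qx\|>\eps$, then $x\in K$ exactly when its cell is labelled, and $R$ advances its cell by $p$. Hence:
\begin{equation}\label{eq:cells}
\begin{gathered}
\text{while an $R$-orbit stays in }\{\|qx\|>\eps\},\text{ each step of $T$ adds $1$ to }\psi_k,\\
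\text{and }f_t=tm/q+O(q).
\end{gathered}
\end{equation}
In particular, $\psi_k(T^jx)=\psi_k(x)+j$ when $\|qx\|>3\eps$ and $|j|\le2m$. The excluded points have measure $O(\eps)$.

For $x\in K^d$ define the \emph{offset} $o_k(x)=(\psi_k(x_i)-\psi_k(x_1))_i$. We identify it with an integer vector with entries in $[0,m)$.

\begin{lemma}\label{lem:cells}
Let $d<\infty$ and $\sigma\in\cJ_d(T)$. The laws of $(\psi_k(x_i))_i$ under $\sigma$ and under $\sum_r\sigma\{o_k=r\}\Delta_r$ differ by $O(\eps_k)$ in total variation.
\end{lemma}

\begin{proof}
By invariance, the first law changes by $O(\eps)$ under translation by $(j,\dots,j)$ for $0\le j<m$. Averaging over $j$ shows that it is within $O(\eps)$ of $\sum_r\sigma\{o_k=r\}U_r$, where $U_r$ is uniform on $\{r+(j,\dots,j)\}$. Under $\Delta_r$ the offset is $r$ with probability $1-O(\eps)$. So the same argument shows that the law under $\Delta_r$ is within $O(\eps)$ of $U_r$.
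\end{proof}

Let $\cO_d$ be the closure of the set of off-diagonals of order $d$.

\begin{prop}\label{prop:hull}
Let $(a_k)$ be unbounded and $d<\infty$. Then $\cJ_d(T)$ is the closed convex hull of $\cO_d$. Consequently $\cJ_d(T)$ is Poulsen if and only if $\cO_d$ is convex, and then $\cO_d=\cJ_d(T)$.
\end{prop}

\begin{proof}
Off-diagonals are ergodic. By Milman's theorem, the first statement puts every extreme point in $\cO_d$. So the second statement follows from the first.

Take a subsequence along which $a\to\infty$, $b$ converges and $e$ is constant. If $b\to0$, Lemma~\ref{lem:cells} gives the result. So suppose $\lim b>0$. We show by induction on $d$ that every ergodic $\sigma$ is in the closed convex hull; the case $d=1$ is trivial. Write $S=T\times\dots\times T$ and $\omega(x)=(\chi_B(x_i))_i$.

\smallskip\noindent\emph{Case 1: for some nonconstant $\omega_0\in\{0,1\}^d$, the sets $A=\{\omega=\omega_0\}$ have measure bounded below along a subsequence.}
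These sets are asymptotically $S$-invariant. By ergodicity, $\sigma(\cdot\,|A)\to\sigma$. By Lemma~\ref{lem:count} and \eqref{eq:time},
\[
T^mx=T^{-e\chi_B(x)}(x+\theta)
\]
off a set of measure $o(1)$. Thus $A$ is also asymptotically $S^m$-invariant, and on $A$ the map $S^m$ is close in measure to $\prod_iT^{-e\omega_{0,i}}$. Therefore $\sigma$ is invariant under $\prod_iT^{\omega_{0,i}}$.

The marginal of $\sigma$ on the coordinates with $\omega_{0,i}=1$ is ergodic. By the ergodic theorem, $\sigma$ is the product of this marginal and the complementary one. The induction hypothesis applies to both. Since $\Delta_v\times\Delta_{v'}$ is the limit of the averages over $j$ of $\Delta_{(v,\,v'+(j,\dots,j))}$, we are done.

\smallskip\noindent\emph{Case 2: $\sigma\{\omega\text{ is nonconstant}\}\to0$.}
By unique ergodicity of $R$, for $|n|=O(Q)$ we have
\begin{equation}\label{eq:drift}
qT^nx=qx+n\theta/\beta+o(1)\pmod 1,\qquad\text{uniformly in }x.
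\end{equation}
So any limit of the laws of $(qx_i)_i$ on $\TT^d$ is invariant under diagonal translations. Under such a limit, almost surely all coordinates lie inside a fixed proper arc or all lie outside it. Translating the arc shows that all coordinates are equal. Thus $\|q(x_i-x_1)\|\to0$ in $\sigma$-measure.

By the ergodic theorem we can now choose points $x\in K^d$, depending on $k$, with two properties: $\|qx_i\|\to0$ for all $i$, and the empirical measures of $S^nx$, $0\le n<f_Q(x_1)$, tend to $\sigma$.

There are integers $n_i=o(Q)$ such that $y_i=x_1+n_i\alpha$ is within $|\theta|$ of $x_i$. Indeed, a multiple $t\alpha$ with $0\le t<q$ moves $x_1$ to within $o(1/q)$ of $x_i$, and $o(a)$ further steps of $\pm q\alpha$ suffice. By \eqref{eq:near}, the difference $f_t(y_i)-f_t(x_i)$ is bounded for $0\le t\le2Q$. It changes only when $q(x_i+t\alpha)$ is within $1/a$ of $0$ or $q\beta$.

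By \eqref{eq:drift}, as $n$ runs through $[0,f_Q(x_1))$, each $qT^nx_i$ goes once round the circle, starting near $0$. After discarding $o(Q)$ values of $n$ we are left with two intervals $I_0,I_1$. On $I_0$ all the $T^nx_i$ lie outside $B$, and on $I_1$ they all lie in $B$. We can arrange that on both intervals $qT^nx_i$ stays farther from $0$ and $q\beta$ than all the $o(1)$ errors in this proof. The differences above are then constant on each interval.

By \eqref{eq:time} there are $v^0,v^1\in\Z^d$, both of size $o(Q)$ and with $v^0-v^1$ bounded, such that
\[
T^nx_i=T^{n+v_i^\iota}x_1+O(|\theta|)\qquad(n\in I_\iota,\ \iota=0,1).
\]
Put $w=v^0+em(v^0-v^1)$, so that $|w|=o(Q)$. Apply Lemma~\ref{lem:count} at the point $T^{n+v_i^0}x_1$ with $j=e(v_i^0-v_i^1)$. This gives
\[
T^{n+w_i}x_1=T^nx_i+O(|\theta|)\qquad(n\in I_0\cup I_1).
\]
If $F$ is Lipschitz, the function $z\mapsto\chi_K(z)F((T^{w_i}z)_i)$ has variation $O(1+|w|)=o(Q)$. By Denjoy--Koksma, its average over $T^nx_1$, $0\le n<f_Q(x_1)$, is $\int F\,d\Delta_w+o(1)$. Hence $\Delta_w\to\sigma$.
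\end{proof}

\section{An abstract switching criterion}\label{sec:switch}

Write $Y_n\approx Y_n'$ if $Y_n-Y_n'\to0$ in measure. If each $Y_n$ has law $\lambda$, this relation is preserved by any fixed power of $T$, because such a power is a piecewise translation.

\begin{defin}
The map $T$ has the \emph{switching property} if there are $c\in(0,1)$, integers $M_n$ and sets $A_n\subset K$ such that $\lambda(A_n)\to c$, $\lambda(A_n\triangle TA_n)\to0$ and
\[
T^{jM_n}x\approx T^{-j\chi_{A_n}(x)}x\qquad\text{for each }j\in\Z .
\]
\end{defin}

By ergodicity, $\chi_{A_n}\to c$ weakly in $L^2(\lambda)$. Also, for any $v,v'\in\Z$,
\begin{equation}\label{eq:switch}
T^{v+M_n(v-v')}x\approx T^vx\ \text{ off }A_n,\qquad
T^{v+M_n(v-v')}x\approx T^{v'}x\ \text{ on }A_n .
\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that $T$ has the switching property and $(a_k)$ is unbounded. Then $\cO_d=\cJ_d(T)$ for all $2\le d\le\infty$, and the conclusions of Theorem~\ref{thm:universal} hold.
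\end{prop}

\subsection{Proof of Proposition~\ref{prop:criterion}}
Let $d<\infty$ and $v,v'\in\Z^d$. By \eqref{eq:switch}, $\Delta_{v+M_n(v-v')}\to(1-c)\Delta_v+c\Delta_{v'}$. So the closed set $\cO_d$ is stable under $(\sigma,\sigma')\mapsto(1-c)\sigma+c\sigma'$, and is therefore convex. Proposition~\ref{prop:hull} gives $\cO_d=\cJ_d(T)$. The case $d=\infty$ follows by approximating finite-dimensional marginals.

In particular $\Delta_{(0,0)}$ is not isolated in $\cO_2$. So there are powers $T^r$, with $|r|$ arbitrarily large, that are arbitrarily close to the identity in measure.

Now fix the action of $\Gamma$. Given measurable maps $g:K\to\Gamma$ and $v:Z\to\Z$ with finitely many values, put
\[
\phi(x)=g(Tx)^{-1}g(x),\qquad \Phi(x,z)=T^{v(g(x)z)}x .
\]
Call such a pair $(\phi,\Phi)$ \emph{elementary}. The map $(x,z)\mapsto(x,g(x)z)$ preserves $\lambda\times\nu$ and conjugates $T_\phi$ to $T\times\id$. Therefore
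\begin{equation}\label{eq:factor}
\Phi_*(\lambda\times\nu)=\lambda,\qquad \Phi\circ T_\phi=T\circ\Phi .
\end{equation}
Let $\mathcal S$ be the closure of the set of elementary pairs for the complete metric $\lambda\{\phi\ne\phi'\}+\|\Phi-\Phi'\|_1$. The identities \eqref{eq:factor} pass to $\mathcal S$. So for $(\phi,\Phi)\in\mathcal S$ the law of $(x,\Phi(x,z))$ is a self-joining. It depends continuously on the pair, and constant $g$ and $v$ give all the off-diagonals.

\begin{lemma}\label{lem:erg}
Let $F$ be a bounded function of mean zero on $K\times Z$, and let $\delta>0$. The pairs with $\|\frac1l\sum_{i<l}F\circ T_\phi^i\|_2<\delta$ for some $l$ form an open dense subset of $\mathcal S$.
\end{lemma}

\begin{proof}
Openness is clear. For the elementary pair given by $g$ and $v$, the ergodic averages of $F$ converge to a function of norm $\|F_g\|_2$, where
\[
F_g(z)=\int F(x,g(x)^{-1}z)\,d\lambda(x).
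\]
The function $F_g$ has mean zero. Since the action is ergodic, $0$ is in the closed convex hull of its $\Gamma$-orbit. So some $h\in\Gamma$ satisfies $\|F_g-F_g\circ h\|_2\ge\|F_g\|_2$. Define
\[
g_n=\begin{cases}h^{-1}g&\text{on }A_n,\\ g&\text{off }A_n,\end{cases}
\qquad v_n=v+M_n(v-v\circ h).
\]
The new cocycle equals $\phi$ wherever $\chi_{A_n}(Tx)=\chi_{A_n}(x)$. By \eqref{eq:switch}, the new map $\Phi_n(x,z)$ is asymptotic to $T^{v(g_n(x)z)}x$ off $A_n$ and to $T^{v(hg_n(x)z)}x$ on $A_n$. Both of these equal $\Phi(x,z)$. Thus the new pairs converge to the old one.

On the other hand, $\chi_{A_n}\to c$ weakly, so $F_{g_n}\to(1-c)F_g+cF_g\circ h$ in $L^2(\nu)$. The squared norm of this limit is
\[
\|F_g\|_2^2-c(1-c)\|F_g-F_g\circ h\|_2^2\le(1-c(1-c))\|F_g\|_2^2 .
\]
Finitely many such perturbations, each arbitrarily small, make $\|F_g\|_2<\delta$.
\end{proof}

\begin{lemma}\label{lem:gen}
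Let $Z'\subset Z$ be measurable, and let $\delta>0$. The pairs with $\|\chi_{Z'}(z)-H(x,\Phi(x,z))\|_1<\delta$ for some continuous $H$ on $\overline K^2$ form an open dense subset of $\mathcal S$.
\end{lemma}

\begin{proof}
Again openness is clear. Given $g$ and $v$, let $\{Z_i\}$ be the finite partition generated by the sets $\gamma Z'$, where $\gamma$ runs over the values of $g$. Replace $v$ by $v'=v+r_i$ on $Z_i$. Choose the $r_i$ so that each $T^{r_i}$ is close to the identity and $v'$ takes disjoint sets of values on different $Z_i$. This changes the pair arbitrarily little.

Since $T$ has no periodic points, $(x,\Phi'(x,z))$ determines $v'(g(x)z)$. It therefore determines whether $z\in Z'$. So $\chi_{Z'}(z)$ is a measurable function of $(x,\Phi'(x,z))$, which we approximate by a continuous one.
\end{proof}

By Baire's theorem, a dense set of pairs satisfies both lemmas for countable dense families of $F$ and $Z'$ and for all $\delta$. For these pairs $T_\phi$ is ergodic, and $(x,z)\mapsto(x,\Phi(x,z))$ is an isomorphism onto the corresponding self-joining. These self-joinings are dense, because the off-diagonals are.

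If the action is weakly mixing, the diagonal action on $Z\times Z$ is ergodic. The proof of Lemma~\ref{lem:erg} then also applies to functions on $K\times Z\times Z$. So we can make the relative square of $T_\phi$ over $T$ ergodic, which is relative weak mixing. \qed

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:D}

Condition (D) forces $(a_k)$ to be unbounded. By Proposition~\ref{prop:criterion}, the next result proves Theorem~\ref{thm:universal} and the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:Dswitch}
Condition \textup{(D)} implies the switching property.
\end{prop}

\begin{lemma}\label{lem:block}
Let $F_n$ be finite sets of indices such that $\min F_n\to\infty$, $\min_{k\in F_n}u_k\to\infty$ and $\delta_n:=\sum_{k\in F_n}b_k\le1$. Put
\[
M_n=\sum_{k\in F_n}e_km_k,\qquad \xi_n=\sum_{k\in F_n}\chi_{B_k},\qquad A_n=K\cap\{\xi_n\ge1\}.
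\]
Then:
\begin{enumerate}
\item[(i)] $\lambda(A_n\triangle TA_n)\to0$;
\item[(ii)] for each $j$, $T^{jM_n}x\approx T^{-j\chi_{A_n}(x)}x$ on $\{\xi_n\le1\}$;
\item[(iii)] for large $n$, $\lambda\{\xi_n\ge2\}\le\delta_n^2/\beta$ and $\delta_n-\delta_n^2/\beta-o(1)\le\lambda(A_n)\le\delta_n+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T$ moves $q_kx$ by $O(|\theta_k|)$, and $\sum_k|\theta_k|<\infty$. This gives (i).

For (ii), let $t=\sum_{k\in F_n}e_kq_k$. Then $\|t\alpha\|\to0$, and
\[
f_{jt}(x)=\sum_{k\in F_n}f_{je_kq_k}(x+t_k\alpha),\qquad |t_k|\le|j|\sum_{l<k}q_l\le2|j|q_k .
\]
If $q_kx$ is at distance more than $3|j|/a_{k+1}$ from $0$ and $q_k\beta$, Lemma~\ref{lem:count} shows that the $k$th term is $j(e_km_k+\chi_{B_k}(x))$. So $f_{jt}=j(M_n+\xi_n)$ off a set of Lebesgue measure at most $12|j|\sum_{k\in F_n}b_k/u_k$, which tends to $0$. Now apply \eqref{eq:time}.

For (iii), note that $B_k$ consists of $q_k$ equally spaced intervals of length $b_k/q_k$. So $\lambda(B_k\cap K)=b_k(1+O(1/q_k))$. If $u_k\ge1$ and $l>k$, this length is at least $1/q_l$, and hence $\Leb(B_k\cap B_l)\le2b_kb_l$. Inclusion--exclusion finishes the proof.
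\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Dswitch}]
Suppose that $u_k\to\infty$ and $b_k\to c>0$ along a subsequence. Then the lemma with singletons $F_n$ gives the switching property, since in that case $\xi_n\le1$ and $\lambda(A_n)\to c$.

Otherwise $b_k$ is small whenever $u_k$ is large. Fix a small $\delta>0$. By (D) we can choose $F_n$ as in the lemma with $\delta\le\delta_n\le2\delta$. Passing to a subsequence, $\lambda(A_n)\to\delta'\in[\delta/2,2\delta]$. By (i) and ergodicity, $\chi_{A_n}\to\delta'$ weakly.

Fix $N$ and $\eta>0$. For an integer $M$ and a set $A$, define the \emph{error} of $(M,A)$ to be
\[
\lambda(A\triangle TA)+\lambda\{x:|T^{jM}x-T^{-j\chi_A(x)}x|\ge\eta\text{ for some }|j|\le N\}.
\]
Given $(M,A)$, put
\[
M'=M+(M+1)M_n,\qquad A'=A\cup A_n .
\]
Apply (ii) with $j(M+1)$ in place of $j$. This gives $T^{jM'}x\approx T^{jM}x$ on $\{\xi_n=0\}$ and $T^{jM'}x\approx T^{-j}x$ on $\{\xi_n=1\}$. So for large $n$ the error increases by $O(\delta^2)$, while $\lambda(K\setminus A)$ is multiplied by $1-\delta'+o(1)$.

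Start from $(0,\emptyset)$, which has error zero. After $O(1/\delta)$ steps we have $\lambda(A)=\frac12+O(\delta)$, and the error is $O(\delta)$. Letting $\delta,\eta\to0$ and $N\to\infty$ gives the switching property with $c=\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

Write each integer $t\ge0$ in its greedy (Ostrowski) expansion $t=\sum c_iq_i$, where $0\le c_i\le a_{i+1}$. Let $t^{(i)}=\sum_{j\ge i}c_jq_j$, and let $\Lambda_k=\{t:t=t^{(k)}\}$. We use two standard facts.
\begin{itemize}
\item If $h\in\Lambda_k$, then $\|h\alpha\|\le|\theta_{k-1}|$.
\item If $h\in\Lambda_k$, then $\{t:t^{(k)}=h\}$ is $h+[0,q_k)$ or $h+[0,q_{k-1})$. So the gaps of $\Lambda_k$ are $q_k$ and $q_{k-1}$. Two short gaps are never adjacent.
\end{itemize}

For $(x,y)\in K^2$ define the \emph{lag} $D(t)=f_t(x)-f_t(y)$, and put $\Psi_t(x,y)=(T\times T)^{f_t(x)}(x,y)$. If $x+t\alpha$ and $y+t\alpha$ lie in $K$, then by \eqref{eq:time}
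\begin{equation}\label{eq:return}
\Psi_t(x,y)=(x+t\alpha,\ T^{D(t)}(y+t\alpha)).
\end{equation}

\begin{lemma}\label{lem:incr}
For all $x,y$, all $t\ge0$ and all large $i$:
\begin{enumerate}
\item[(i)] $|D(t+cq_i)-D(t)|\le6(u_i+8)$ for $0\le c\le a_{i+1}$;
\item[(ii)] $|D(h+s)-D(h)-D(s)|\le8$ for $h\in\Lambda_i$ and $0\le s<q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$. By Denjoy--Koksma, $|f_q-m|\le3$. By Lemma~\ref{lem:count}, $f_q(z)=m$ unless $qz$ lies in a certain arc of length $b+2/a$. The points $q(z+j\theta)$, $0\le j<c$, are $\frac1{a+2}$-separated, so at most $u+8$ of them lie in this arc. Thus $|f_{cq}(z)-cm|\le3(u+8)$ for all $z$, which gives (i).

The expression in (ii) equals $[f_s(x+h\alpha)-f_s(x)]-[f_s(y+h\alpha)-f_s(y)]$. Now use \eqref{eq:near}.
\end{proof}

The next proposition says that if small nonzero lags are rare, then all nonzero lags are rare. Its linear dependence on $\rho$ is needed in Section~\ref{sec:nec}.

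\begin{prop}\label{prop:lag}
Let $\sigma\in\cJ_2(T)$. Suppose that for $\sigma$-almost every $(x,y)$,
\begin{equation}\label{eq:incr}
|D(t+cq_i)-D(t)|\le C_0\qquad(t\ge0,\ i\ge k,\ 0\le c\le a_{i+1}).
\end{equation}
Put $C=C_0+16$. Let $\Omega\subset K^2$ be a Borel set such that, for all $(x,y)\in\Omega$ and $t\in\Lambda_k$, we have $x+t\alpha\in K$ and
\begin{equation}\label{eq:exit}
0<|D(t)|\le C\ \Longrightarrow\ \Psi_t(x,y)\notin\Omega .
\end{equation}
Let $0<\rho\le\frac14$. Then, outside a set of measure $24\sigma(\Omega^c)/\rho$, each $(x,y)\in\Omega$ has the following property. For every $l\ge k$, the proportion of $t\in\Lambda_k\cap[0,q_l)$ with $D(t)\ne0$ is at most $2\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: small lags.} Partition $\TT$ into arcs $I$ with lengths between $\frac12|\theta_{k-1}|$ and $|\theta_{k-1}|$. Let $I^*$ be the closed $|\theta_{k-1}|$-neighborhood of $I$. Each point lies in at most six of the arcs $I^*$.

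Let $(x,y)\in\Omega$ with $x\in I$. The points $\Psi_t(x,y)$, $t\in\Lambda_k$, are distinct visits of its orbit to $I^*\times K$. Any $q_k$ consecutive rotation times contain at most four visits to $I^*$, and the gaps of $\Lambda_k$ are at most $q_k$. Hence:
\begin{equation}\label{eq:quarter}
\Lambda_k\text{ accounts for at least a quarter of the visits to $I^*$ at times }0\le t<q_l .
\end{equation}
Apply the maximal ergodic inequality to $\chi_{\Omega^c}$ and the first return map of $T\times T$ to $I^*\times K$, at height $\rho/4$, and sum over $I$. We find that, outside a set of measure $24\sigma(\Omega^c)/\rho$, for every $l$ at most a proportion $\rho$ of the $t\in\Lambda_k\cap[0,q_l)$ have $\Psi_t(x,y)\notin\Omega$. By \eqref{eq:exit}, at most a proportion $\rho$ have $0<|D(t)|\le C$.

\smallskip\noindent\emph{Step 2: all lags.} Fix such a point and argue by induction on $l$. For $l=k$ the only time is $t=0$.

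Let $t\in\Lambda_k\cap[0,q_l)$ have $|D(t)|>8$. Let $i<l$ be the largest index with $|D(t^{(i)})|>8$, and put $h=t^{(i)}$. By \eqref{eq:incr}, $|D(h)|\le8+C_0$. The elements of $\Lambda_k$ that share the digits of $t$ from $i$ on form a block
\[
h+(\Lambda_k\cap[0,q_j)),\qquad j\in\{i-1,i\}.
\]
Any two blocks obtained in this way are equal or disjoint.

By the induction hypothesis, at least half of the $s\in\Lambda_k\cap[0,q_j)$ have $D(s)=0$; this is trivial if $j<k$. For these $s$, Lemma~\ref{lem:incr}(ii) gives $0<|D(h+s)|\le C$. Outside the blocks we have $|D|\le8$. So the number of $t$ with $D(t)\ne0$ is at most twice the number with $0<|D(t)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:incr}, \eqref{eq:incr} holds with $C_0=6(\sup u_i+8)$. Call a compact set $\Omega\subset(0,\beta)^2$ \emph{admissible} if, for $0<|j|\le C$, the map $\id\times T^j$ is a translation near each point of $\Omega$ and moves $\Omega$ off itself. By \eqref{eq:return}, an admissible $\Omega$ satisfies the hypotheses of Proposition~\ref{prop:lag} for some $k$ that depends only on $\Omega$.

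Let $\sigma$ be ergodic with $\sigma(\Omega)>0.99$, and take $\rho=\frac14$. Then some $\sigma$-generic point $(x,y)\in\Omega$ has $D(t)=0$ for at least half of the $t\in\Lambda_k\cap[0,q_l)$, for every $l$. At these times the difference of the coordinates is $\gamma=y-x$. By \eqref{eq:quarter},
\begin{equation}\label{eq:line}
\sigma\{(x',y'):x'\in I^*,\ y'-x'=\gamma\}\ge\tfrac18\lambda(I^*\cap K)>0 .
\end{equation}
Here $I^*$ belongs to a finite family that depends only on $\Omega$.

Suppose that the ergodic joining $\sigma$ differs from $\sigma_j=(\id\times T^j)_*\sigma$ for all $j\ne0$. The $\sigma_j$ are then mutually singular, so there is an admissible $\Omega$ with $\sigma(\Omega)>0.99$. By \eqref{eq:line} and ergodicity, $\sigma$ is carried by $\{y\in x+\gamma+\Z\alpha\}$. So almost every fiber measure lives on one $T$-orbit. If the fiber measures had two atoms on a set of positive measure, $\sigma$ would not be singular to some $\sigma_j$. Hence they are point masses. The same holds with the coordinates exchanged, so $\sigma$ is carried by the graph of an automorphism. If instead $\sigma=\sigma_j$ and $T^j$ is ergodic, then $\sigma=\lambda\times\lambda$.

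Finally, let $J=C+1$ and $\tau=\frac19\sum_{i=0}^8\Delta_{(0,iJ)}$. Remove small neighborhoods of finitely many points from the nine graphs and thicken the rest slightly. This gives an admissible $\Omega$ whose interior has $\tau$-measure more than $0.99$. If ergodic joinings converged to $\tau$, then \eqref{eq:line} would pass to the limit for some $I^*$ and $\gamma$. But the nine points $T^{iJ}x$ are distinct, so $\tau$ gives that set measure at most $\frac19\lambda(I^*\cap K)$. Hence $\cJ_2(T)$ is not Poulsen.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:nec}

It remains to show that $\cJ_3(T)$ is not Poulsen when (D) fails. Fix $N\ge1$ such that $\sum_{k\in W}b_k<\infty$, where $W=\{k:u_k\ge N\}$. On $W$ we have $1/a_{k+1}\le b_k$, so $\sum_{k\in W}\eps_k<\infty$.

If $W$ is finite, then $\cJ_2(T)$ is not Poulsen by Theorem~\ref{thm:simple}. Neither is $\cJ_3(T)$, since the projection onto $\cJ_2(T)$ is continuous, surjective and preserves ergodicity. So assume that $W$ is infinite. Put
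\[
C_0=6(N+8)+4L,\qquad C=C_0+16,\qquad J=C+1 .
\]
By Proposition~\ref{prop:hull}, it suffices to show that
\[
\tau=\tfrac12\bigl(\Delta_{(0,0,0)}+\Delta_{(0,J,2J)}\bigr)
\]
is not a limit of off-diagonals.

The two halves of $\tau$ differ on each of the three pairs of coordinates. At a scale $k\in\ W$, however, the offset of a triple essentially changes only when one of its points crosses the thin set $\{\|q_kx\|\le\eps_k\}$. Such a crossing does not affect the offset of the other two points. The next two lemmas turn this into an inequality.

Write $o_k^{ij}=\psi_k(x_j)-\psi_k(x_i)$ for $ij\in\{12,23,13\}$. Call a triple of random variables $(Y_{ij})$ \emph{three-phase} if the underlying space has a partition into events $E_{12},E_{23},E_{13}$ such that each $Y_{ij}$ is constant on $E_{ij}$ and constant on the complement of $E_{ij}$.

\begin{lemma}\label{lem:three}
Let $k<k'$ be consecutive elements of $W$. Let $v\in\Z^3$ have $v_1=0$ and $|v_i|\le q_{k'}$. Let $G_{ij}\subset\Z/m_k\Z$ be sets in which distinct elements are more than $C$ apart, and put
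\[
\rho=\eps_k+\Delta_v\{o_k^{ij}\notin G_{ij}\text{ for some }ij\}.
\]
Then the law of $(o_k^{ij})$ under $\Delta_v$ is within $O(\rho)$, in total variation, of the law of a three-phase triple.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. We drop the index $k$.

\smallskip\noindent\emph{Step 1: a triple that usually returns with no lag.}
Consider a pair $(x,T^{v_j}x)$, where $j=2,3$. It satisfies \eqref{eq:incr} for all $i\ge k+1$. For $k<i<k'$ this is Lemma~\ref{lem:incr}(i). For $i\ge k'$, write $T^{v_j}x=x+n\alpha$ with $|n|\le Lq_i$. With $z=x+t\alpha$, the increment in \eqref{eq:incr} is $f_n(z)-f_n(z+cq_i\alpha)$. Since $\|cq_i\alpha\|\le|\theta_{i-1}|$, it is at most $4L$ by \eqref{eq:near}.

Let
\[
\Omega_j=\{(x,y)\in K^2:\ \|qx\|,\|qy\|>4\eps,\ \ \psi(y)-\psi(x)\in G_{1j}\}.
\]
Its complement has measure $O(\rho)$ for $\Delta_{(0,v_j)}$. Let $(x,y)\in\Omega_j$ and $h\in\Lambda_{k+1}$. Adding $h\alpha$ keeps $x$ and $y$ in their cells and in $\{\|qz\|>3\eps\}$. So by \eqref{eq:return}, a lag with $0<|D(h)|\le C$ changes the offset by $D(h)$, which takes it out of $G_{1j}$. Thus \eqref{eq:exit} holds at level $k+1$.

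Apply Proposition~\ref{prop:lag} for $j=2,3$, with a large multiple of $\rho$. We obtain a triple $x_i=T^{v_i}x$ with $\|qx_i\|>4\eps$ such that, for every $l$, all but a proportion $O(\rho)$ of the $h\in\Lambda_{k+1}\cap[0,q_l)$ satisfy
\[
f_h(x_1)=f_h(x_2)=f_h(x_3).
\]
Call these $h$ \emph{good}. For good $h$, the orbit of the triple at time $f_h(x_1)$ is at $(x_i+h\alpha)_i$.

\smallskip\noindent\emph{Step 2: one turn.}
Let $z=x_i+h\alpha$ with $h\in\Lambda_{k+1}$. Both $z$ and $z+Q\alpha$ lie in the cell of $x_i$. For $0\le t\le Q$ the point $q(z+t\alpha)$ goes once round the circle. It is within $\eps$ of $0$ during a single interval of $O(\eps Q)$ times, and the position of this interval is independent of $h$ up to $O(\eps Q)$.

Use \eqref{eq:cells} forwards from $z$ and backwards from $z+Q\alpha=T^{f_Q(z)}z$, and note that $q\le\eps Q$. We get a number $n_i$, independent of $h$, such that
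\[
\psi(T^nz)=\psi(x_i)+n-f_Q(z)\chi_{\{n>n_i\}}
\]
for all but $O(\eps Q)$ values of $n\in[0,M)$, where $M=m_{k+1}$. By Denjoy--Koksma, $|f_Q(z)-M|\le3$. So for good $h$ and all but $O(\eps Q)$ such $n$, the offset $o^{ij}$ at time $f_h(x_1)+n$ is within $6$ of
\[
\psi(x_j)-\psi(x_i)-M\bigl(\chi_{\{n>n_j\}}-\chi_{\{n>n_i\}}\bigr).
\]
At most one element of $G_{ij}$ is within $6$ of this value. Call it $Y_{ij}(n)$, and put $Y_{ij}(n)=0$ if there is none.

Give $[0,M)$ the uniform measure. Then $Y_{ij}(n)$ depends only on whether $n$ lies between $n_i$ and $n_j$. Hence $(Y_{ij})$ is three-phase. For instance, if $n_1\le n_2\le n_3$, take $E_{12}=(n_1,n_2]$ and $E_{23}=(n_2,n_3]$, and let $E_{13}$ be the rest.

\smallskip\noindent\emph{Step 3: averaging.}
Consider the good $h$ that are followed by a gap $Q$ in $\Lambda_{k+1}$. The corresponding orbit segments are disjoint and have length $M+O(1)$. They cover all but a proportion $O(\rho)$ of the orbit up to time $f_{q_l}(x_1)$, because short gaps have length $q\le\eps Q$ and are not adjacent. Apart from a further proportion $O(\eps)$, on these segments $o^{ij}=Y_{ij}$ whenever $o^{ij}\in G_{ij}$.

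The offsets are step functions of the first coordinate, whose orbit equidistributes. So their frequencies converge to their probabilities under $\Delta_v$, and the lemma follows.
\end{proof}

Define
\[
H(x,y,z)=x(1-x)+2(x-y)^2+2(x-z)^2 .
\]

\begin{lemma}\label{lem:var}
If $X=(X_{12},X_{23},X_{13})$ is a real three-phase triple, then $H(\E X)\le\E H(X)$.
\end{lemma}

\begin{proof}
Since $H$ is quadratic, the claim is that
\[
\Var X_{12}\le2\Var(X_{12}-X_{23})+2\Var(X_{12}-X_{13}).
\]
Let $E_{12}$ have probability $w$, and let the two values of $X_{12}$ differ by $s$. Then $\Var X_{12}=s^2w(1-w)$. One of the other two events, say $E_{13}$, has probability $w'\ge(1-w)/2$. The variable $X_{23}$ is constant on $E_{12}\cup E_{13}$. So $X_{12}-X_{23}$ takes values differing by $s$ on these two events, and its variance is at least $s^2ww'$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
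Fix a large $\kappa\in W$. The implied constants below do not depend on $\kappa$. Put $\eta_\kappa=\eps_\kappa$, and put $\eta_k=\eps_k+q_\kappa/q_k$ for $k\in W$ with $k>\kappa$. Since $q_\kappa/q_{\kappa+1}\le\eps_\kappa$,
\[
\eta:=\sum_{k\in W,\ k\ge\kappa}\eta_k\longrightarrow0\qquad\text{as }\kappa\to\infty .
\]
For $n\in\Z$ and $v\in\Z^3$ define
\begin{gather*}
P(n)=\lambda\{x:\psi_\kappa(T^nx)=\psi_\kappa(x)\},\qquad P_{ij}(v)=P(v_j-v_i),\\
g(v)=\Delta_v\{(o_\kappa^{12},o_\kappa^{23})\notin\{(0,0),(J,J)\}\},\qquad
\Xi(v)=H(P_{12}(v),P_{23}(v),P_{13}(v)).
\end{gather*}
We will prove that
\begin{equation}\label{eq:goal}
\Xi(v)=O(g(v)+\eta)\qquad\text{for all }v .
\end{equation}
This suffices. Indeed, if $\Delta_v\to\tau$, then $P_{12}(v)\to\frac12+O(\eps_\kappa)$ and $\lim g(v)=O(\eps_\kappa)$. So $\liminf\Xi(v)\ge\frac14-O(\eps_\kappa)$, which contradicts \eqref{eq:goal} for large $\kappa$.

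\smallskip\noindent\emph{Step 1: descending one scale.}
Let $k<k'$ be consecutive elements of $W$ with $k\ge\kappa$. Let $v$ be as in Lemma~\ref{lem:three}, and let $r=o_k$ be random with respect to $\Delta_v$. Off a set of measure $O(\eta_k)$, $\psi_\kappa$ is a function of $\psi_k$. So Lemma~\ref{lem:cells} gives
\begin{equation}\label{eq:mart}
g(v)=\E g(r)+O(\eta_k),\qquad P_{ij}(v)=\E P_{ij}(r)+O(\eta_k).
\end{equation}
The same lemma with $d=2$ gives a second fact. For $|n|\le2m_k$, the law of $\psi_\kappa(T^nx)-\psi_\kappa(x)$ depends only on $n\bmod m_k$, up to $O(\eta_k)$.

Let $G_{ij}$ be the set of residues $r_j-r_i$ of those offset vectors $r$ with $g(r)\le\frac13$. We claim that distinct elements of $G_{ij}$ are more than $C$ apart. Suppose that $n$ and $n+c$ both represent elements of $G_{ij}$, where $0\le n<m_k$ and $0<|c|\le C$. Let $U=\{0,(j-i)J\}$. By the second fact and \eqref{eq:cells}, the difference $\psi_\kappa(T^nx)-\psi_\kappa(x)$ lies in each of $U$ and $U-c$ with probability at least $\frac23-O(\eta)$. These two sets are disjoint in $\Z/m_\kappa\Z$, a contradiction.

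So Lemma~\ref{lem:three} applies with $\rho\le\eps_k+\operatorname{Prob}(g(r)>\frac13)$. Apply Lemma~\ref{lem:var} to $X_{ij}=P(Y_{ij})$, where residues are represented in $[0,m_k)$. Together with \eqref{eq:mart} and the second fact, this gives
\begin{equation}\label{eq:sub}
\Xi(v)\le\E\,\Xi(r)+O\bigl(\eta_k+\operatorname{Prob}(g(r)>\tfrac13)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: iteration.}
Given $v$, we may assume that $v_1=0$. Choose $k'\in W$ with $k'>\kappa$ and $q_{k'}\ge\max|v_i|$. Repeat the random step $v\mapsto r$ through the elements of $W$ below $k'$, down to $\kappa$. This is allowed because the entries of $r$ lie in $[0,q_k)$. Stop early if a step produces a vector with $g>\frac13$.

Let $r^*$ be the final vector, and let $\pi=\operatorname{Prob}(g(r^*)>\frac13)$. Summing \eqref{eq:mart} and \eqref{eq:sub} over the steps gives
\[
\pi\le3\,\E g(r^*)\le3g(v)+O(\eta),\qquad \Xi(v)\le\E\,\Xi(r^*)+O(\eta+\pi).
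\]
If $g(r^*)\le\frac13$, then $r^*$ is an offset at scale $\kappa$. In that case $\Delta_{r^*}\{o_\kappa=r^*\}=1-O(\eps_\kappa)$, which forces $r^*$ to be $(0,0,0)$ or $(0,J,2J)$. Thus $\Xi(r^*)=O(\eps_\kappa)$. Since $\Xi$ is bounded, \eqref{eq:goal} follows.

This proves (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) was proved in Section~\ref{sec:D}, and (2)$\Rightarrow$(3) is trivial.
\end{proof}

\section{Proofs of Corollary~\ref{cor:slices} and Proposition~\ref{prop:example}}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:slices}]
Condition (D) holds as soon as $b_k$ is bounded below along a subsequence on which $a_{k+1}\to\infty$.

(a) We use the theorem of Koukoulopoulos and Maynard \cite{KM}. Let $\varphi$ be Euler's function. If $w(q)\ge0$ and $\sum w(q)\varphi(q)/q=\infty$, then for almost every $\alpha$ there are infinitely many coprime pairs $p,q$ with $|q\alpha-p|\le w(q)$.

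The set $\mathcal Q=\{q\ge2:\|q\beta\|\ge\|\beta\|/2\}$ contains one of any two consecutive integers greater than $1$. The function $\varphi(q)/q\le1$ has mean $6/\pi^2>\frac12$. So the sum of $\varphi(q)/q$ over $\mathcal Q\cap[1,n]$ grows linearly in $n$. By partial summation, the theorem applies to $w(q)=\chi_{\mathcal Q}(q)/(q\log q)$. By Legendre's theorem, the large solutions are convergents. They satisfy $a_{k+1}+2>\log q_k$ and $b_k\ge\|\beta\|/2$.

(b) Take a subsequence on which $a_{k+1}\to\infty$. By the Riemann--Lebesgue lemma, $e^{2\pi iq_k\beta}$ cannot tend to $1$ along it on a set of $\beta$ of positive measure. The second assertion is immediate.

(c) Write $t\beta=r+s\alpha$ with integers $r,s$ and $t\ge1$. Then $q_k\beta$ is within $|s\theta_k|$ of $\frac1t\Z$. So for large $k$, either $b_k\ge1/(2t)$, or $b_k\le|s\theta_k|$ and hence $u_k\le|s|$. If $a_{k+1}$ is unbounded on the indices of the first kind, then (D) holds. Otherwise $(u_k)$ is bounded.
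\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $a_k=2^k$. Choose integers $w_k$ with $|w_k|\le k$ that take every value infinitely often. Fix $\beta_0\in(\max(\alpha,1-\alpha),1)$ and a large $k_0$. Let $m_k$ be the integer nearest to $q_k\beta_0$ for $k=k_0,k_0+1$, and define
\[
m_{k+1}=a_{k+1}m_k+m_{k-1}+w_k\qquad(k>k_0).
\]
The numbers $d_k=m_{k+1}q_k-m_kq_{k+1}$ satisfy $d_k=w_kq_k-d_{k-1}$. So $|d_k|\le4kq_k$ for $k>k_0$. Hence $m_k/q_k$ converges to some $\beta$ close to $\beta_0$, and $|q_k\beta-m_k|=O(k2^{-k})$. For large $k$ the notation $m_k$ therefore agrees with that of Section~\ref{sec:hull}. Since $\sum b_k<\infty$, Theorem~\ref{thm:main} shows that $\cJ_3(T)$ is not Poulsen.

By Lemma~\ref{lem:count}, $f_{q_k}=m_k$ off a set of measure $o(1)$. Let $c=a_{k+1}/2$. Since $q_{k+1}=2cq_k+q_{k-1}$, off a set of measure $o(1)$ we have
\[
f_{cq}(x)+f_{cq}(x+c\theta)=m_{k+1}-m_{k-1}=2cm+w_k .
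\]
During the two sums on the left, $q(x+t\alpha)$ sweeps two asymptotically complementary half circles. A sum whose half circle avoids the $\eps$-neighborhood of $0$ equals $cm$. So, up to measure $o(1)$, $f_{cq}(x)=cm$ when $qx$ lies in one half circle, and $f_{cq}(x)=cm+w_k$ when $qx$ lies in the other.

Since $\|cq\alpha\|\to0$, \eqref{eq:time} shows that along the indices with $w_k=-j$,
\[
\Delta_{(0,cm)}\to\tfrac12\bigl(\Delta_{(0,0)}+\Delta_{(0,j)}\bigr).
\]
This holds for every $j$, and $\cO_2$ is invariant under $\id\times T$. So $\cO_2$ contains the midpoint of any two off-diagonals. Being closed, it is convex. By Proposition~\ref{prop:hull}, $\cJ_2(T)$ is Poulsen.
\end{proof}

\end{document}
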